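# The complexity of approximating the choice number

Claude

*Autonomous unpublished manuscript*

**Abstract.** The choice number of a graph is the least $k$ such that the graph can be properly colored from any lists of $k$ colors given to its vertices. Computing it is $\Pi_2^p$-hard. On the other hand, on $n$ vertices it exceeds the chromatic number by a factor of at most $1+\ln n$, so this degree of approximation has certificates in NP. We find the exponent of $\log n$ at which the complexity changes. For every $\varepsilon>0$, approximating the choice number within $(\log n)^{1/2-\varepsilon}$ is $\Pi_2^p$-hard under randomized reductions. For lists of at least $\log n$ colors, approximating it within $O(\sqrt{\log n\log\log n})$ is in NP.

## 1 Introduction

Graphs in this paper are finite and simple, $\log$ is to base 2, and $[m]=\{1,\dots,m\}$. A graph $G$ is *$k$-choosable* if, whenever each vertex $v$ is given a list $L(v)$ of at least $k$ colors, some proper coloring takes the color of every vertex from its list. The least such $k$ is the *choice number* $ch(G)$. A graph is *$D$-degenerate* if its vertices can be ordered so that each has at most $D$ earlier neighbors.

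Erdős, Rubin and Taylor [ERT] showed that choosability with lists of sizes 2 and 3 is $\Pi_2^p$-complete. Gutner and Tarsi, and Gutner, obtained the same conclusion for lists of one size.

**Theorem 1.1 ([GT], [G]).** *The following problems are $\Pi_2^p$-complete: $k$-choosability of bipartite graphs for each $k\ge3$, $4$-choosability of planar graphs, and $3$-choosability of planar triangle-free graphs.*

Thus choosability has no short certificates unless the polynomial hierarchy collapses. Approximate choosability does have them. Distributing the colors at random among the classes of a proper coloring gives the following well-known bound.

**Theorem 1.2 (see [ERT], [A1]).** *Every graph with $n$ vertices satisfies $\chi(G)\le ch(G)\le\chi(G)\ln n+1$.*

We ask how closely the choice number can be bounded by a short certificate of any kind. Theorem 1.1 excludes only factors below $4/3$. For a function $g$, consider the following promise problem.

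**GAP-$g$ CHOOSABILITY ($g$-CH)**
INSTANCE: A graph $G$ with $n$ vertices and an integer $k\ge\log n$, such that $ch(G)\le k$ or $ch(G)>g(n)k$.
QUESTION: Is $ch(G)\le k$?

This problem is said to be in NP if some language in NP contains all its yes-instances and none of its no-instances. Theorem 1.2 places it in NP for $g=1+\ln n$. Together with Zuckerman's theorem on the chromatic number [Z], it also shows that the problem is NP-hard even for $g=n^{1-\varepsilon}$. Our results are as follows.

**Theorem 1.3.** *For every $0<\varepsilon<1/2$ and $g=(\log n)^{1/2-\varepsilon}$, the problem* **$g$-CH** *is $\Pi_2^p$-hard under randomized polynomial-time reductions.*

**Theorem 1.4.** *There is a constant $C$ such that, for $g=C\sqrt{\log n\log\log n}$, the problem* **$g$-CH** *is in NP.*

So the problem passes from the second level of the hierarchy to the first at the factor $(\log n)^{1/2+o(1)}$. By the relativized Karp–Lipton theorem, $\Pi_2^p\subseteq \mathrm{BPP}^{\mathrm{NP}}$ collapses the hierarchy. Hence Theorem 1.3 has the following consequence, which covers every constant factor.

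**Corollary 1.5.** *Unless the polynomial hierarchy collapses, no polynomial-time algorithm with an NP oracle approximates the choice number within $(\log n)^{1/2-\varepsilon}$.*

The reduction errs with probability $o(1)$. Its only random step is the graph of Lemma 3.3, which we do not know how to construct deterministically. The condition $k\ge\log n$ only strengthens Theorem 1.3. The proof of Theorem 1.4 works for $k\ge\sqrt{\log n\log\log n}$, and we claim nothing for smaller $k$.

Several ideas come from earlier work. Lemma 2.1 develops the random-list argument of Alon [A2] and the container method of Saxton and Thomason [ST]. The graph of Section 3 has neighbors with closely related lists, and these lists carry about $\log^2\Delta$ bits, where $\Delta$ is the maximum degree. The same features appear in the counterexample of Yu and Yu [YY] to the Alon–Krivelevich conjecture. Our use of codes is in the spirit of Umans' use of dispersers [U] for hardness at the second level, and the conversion of proofs into independent sets follows [FGLSS].

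Section 2 proves Theorem 1.4. Sections 3 and 4 construct the components of the reduction, and Section 5 assembles them to prove Theorem 1.3.

## 2 A certificate for choosability

In this section $G=(V,E)$ has $n$ vertices, and $n$ is large.

**Lemma 2.1.** *Let $G$ be $k$-choosable, let $1\le j\le k\le n$, and let $\mu$ be a probability distribution on $V$. Then some set $A$ with $\mu(A)\ge j/(6k)$ induces a $(2^j\log n)^{O(1)}$-degenerate graph.*

**Proof.** Order the vertices $v_1,\dots,v_n$ by non-increasing weight, and put $V_b=\{v_i:2^b\le i<2^{b+1}\}$. Give the vertices independent uniform $k$-subsets $L(v)$ of $[3k]$, and let $\varphi$ be a proper coloring chosen from these lists by a fixed rule. Put
$$J=16j2^j,\qquad p=4^{-j}/(1024\log 3k).$$
Independently of the lists, let $R$ contain each vertex independently with probability $p$. Let $F_b$ consist of the set $R\cap(V_0\cup\dots\cup V_b)$ and the restriction of $\varphi$ to it. For each $b$, sample colorings $\varphi_{b,1},\dots,\varphi_{b,J}$ independently from the conditional distribution of $\varphi$ given $F_b$. For $v\in V_b$ let $Y(v)=\{\varphi_{b,i}(v):i\in[J]\}$. For each color $c$ let $A_c=\{v:c\in Y(v)\}$.

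We first bound the degeneracy. Put $d=p^{-1}\ln(12nkJ(1+\log n))$. Like $\varphi$, the coloring $\varphi_{b,i}$ is independent of $R\cap V_b$. So with probability at least $3/4$ the following holds for all $v,c,b,i$: if $v$ has at least $d$ neighbors in $V_b$ colored $c$ by $\varphi_{b,i}$, then one of them is in $R$.

Suppose that $v\in A_c\cap V_{b'}$, say $\varphi_{b',i'}(v)=c$, and let $b\le b'$. Every neighbor $u\in R\cap V_b$ of $v$ satisfies $\varphi_{b,i}(u)=\varphi(u)=\varphi_{b',i'}(u)\ne c$. Hence $v$ has at most $dJ(1+\log n)=(2^j\log n)^{O(1)}$ earlier neighbors in $A_c$.

We next show that $Y(v)$ is usually large. The lists are independent of each other and of $R$, so the mutual information satisfies
$$\sum_{v\in V_b}I(L(v);F_b)\le I(L;F_b)\le p2^{b+1}\log 3k.$$
For $v\in V_b$, let $\epsilon_v$ be the total variation distance between the distribution of $(L(v),F_b)$ and the product of its marginals. Pinsker's inequality gives $\epsilon_v^2\le I(L(v);F_b)$. Since $\sum_b2^b\mu(v_{2^b})\le2$,
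$$\sum_v\mu(v)\epsilon_v\le\sqrt{4p\log3k}=2^{-j}/16.$$

A random list avoids a given set of fewer than $j$ colors with probability at least $2^{-j}$. Therefore
$$2^{-j}\Pr(|Y(v)|<j)-\epsilon_v\le\Pr\big(|Y(v)|<j,\ \varphi(v)\notin Y(v)\big)\le j/J.$$
The last inequality holds because $\varphi(v),\varphi_{b,1}(v),\dots,\varphi_{b,J}(v)$ are exchangeable, and a sequence with at most $j$ distinct values has at most $j$ terms that occur only once.

Thus the vertices with $|Y(v)|<j$ have expected weight at most $1/8$, and weight at most $1/2$ with probability at least $3/4$. For some outcome, the degeneracy bound holds and $\sum_c\mu(A_c)\ge j/2$. One of the $3k$ sets $A_c$ is as required. $\Box$

**Lemma 2.2.** *Let $G$ be $k$-colorable and let $2\le D\le n$. Suppose that there is a family of $n^2$ vertex sets, repetitions allowed, each inducing a $D$-degenerate graph, such that every vertex lies in at least a $\beta$ fraction of them. Then*
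$$ch(G)=O(k\log D+\beta^{-1}\log n\log\log n).$$

**Proof.** Fix a proper $k$-coloring, and call its color classes simply *classes*. For a set $A$ of the family and $v\in A$, let $N_A(v)$ be the set of at most $D$ earlier neighbors of $v$ in a degeneracy order of $A$. Call a set $U$ *$t$-sparse* if every $N_A(v)\cap U$ meets fewer than $t$ classes. Let $t_*$ be the least power of 2 with $D^{t_*}>n^3$. Then $t_*\le6\log n$.

Put $K=100\beta^{-1}\ln n$. Given lists of the asserted size, a random partition of the colors and Chernoff's inequality provide $2+\log t_*$ disjoint pools, such that every list has at least $2k\ln D$ colors in the first pool and at least $K$ in each of the others. We use one pool in each round, and $U$ denotes the set of uncolored vertices.

In the first round, assign each color to a random class and use it there wherever possible. Any $t_*$ vertices from distinct classes all remain uncolored with probability at most $D^{-2t_*}$. Since $n^3D^{t_*}D^{-2t_*}<1$, we can make $U$ be $t_*$-sparse.

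Suppose that $U$ is $t$-sparse, where $t$ is a power of 2 and $2\le t\le t_*$. For each color of the next pool, choose a random set $A$ of the family, and mark each class independently with probability $1/(4t)$. A vertex $v\in U\cap A$ having this color in its list may take it if its own class is marked and no class meeting $N_A(v)\cap U$ is marked. No two adjacent vertices may take the same color.

Let $u_1,\dots,u_{t/2}\in U$ lie in distinct classes. For a color in $L(u_i)$, consider the event that $u_i$ may take it and the classes of the other $u_{i'}$ are unmarked. This event has probability at least $\beta/(8t)$, and for a fixed color these events are disjoint. So all the $u_i$ remain uncolored with probability at most $\exp(-\beta K/16)<n^{-6}$. At most $n^3D^{t/2}\le n^6$ such tuples lie within a set $N_A(v)$. Hence we can make $U$ be $(t/2)$-sparse.

Once $U$ is 1-sparse, each $A\cap U$ is independent. Assign each color of the last pool to a random $A$. A vertex remains uncolored with probability at most $\exp(-\beta K)<1/n$, so the coloring can be completed. $\Box$

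**Proof of Theorem 1.4.** We may assume that $k\le n$. Put $j=\lceil\sqrt{\log n\log\log n}\,\rceil$ and $\beta=j/(12k)$. Let $D$ be the smaller of $n$ and the bound in Lemma 2.1, so that $\log D=O(j)$. The certificate is a proper $k$-coloring together with a family as in Lemma 2.2. It can be checked in polynomial time, and it implies that $ch(G)=O(kj)$.

Suppose that $G$ is $k$-choosable. Then it is $k$-colorable. By Lemma 2.1 and the minimax theorem, some distribution on the sets inducing $D$-degenerate graphs covers every vertex with probability at least $2\beta$. By Chernoff's inequality, $n^2$ independent samples form the required family with positive probability. $\Box$

## 3 Two graphs

We reduce from the $\Pi_2^p$-complete problem of deciding whether $(\forall x)(\exists y)\Phi(x,y)$ is true, where $\Phi$ is a Boolean formula of length $n_0$. An assignment $x$ is *bad* if no $y$ satisfies $\Phi(x,y)$.

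Fix $\varepsilon$, and assume that $n_0$ is large. Let $\ell$, $h$ and $T$ be the least powers of 2 that are at least $\log n_0$, $\log\ell$ and $\ell^{(1-\varepsilon)/2}$, respectively. Put
$$\eta=\ell^{-4},\qquad N=2^{h^3}.$$
Note that $T$ exceeds every fixed power of $h$, and that a quantity is polynomial in $n_0$ exactly when it is $2^{O(\ell)}$.

The plan is as follows. The final graph is divided into *fibers*. A fixed family of independent sets suffices to color nearly all its vertices, and the rest are easy to color unless they fill a substantial part of some fibers. Even with lists nearly $T$ times longer, an adversary can make this family miss fibers that span a graph with no large independent set. The adversary can also place these fibers so that they encode any chosen $x$. A second family of independent sets removes such fibers cheaply, but only when $x$ is not bad.

Call the elements of $[N]$ *labels*. An *array* is an $h^2\times T$ matrix of distinct labels. A *transversal* of an array is a set consisting of one entry from each column. Let $\Xi$ be the set of pairs $\xi=(Y,U)$, where $Y$ is an array and $U$ is a transversal of $Y$.

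Let $\Theta$ be an elementary abelian 2-group of order $2T^2h^2$, whose elements we call *types*. Put $H=\Theta^{T^2h^2}$. We regard an element of $H$ as $T$ *blocks*, each a sequence of $Th^2$ types.

The graph $Z$ has vertex set $\Xi\times H$, which we also denote by $Z$. Vertices $(Y,U,z)$ and $(Y',U',z')$ are adjacent if both of the following hold:

1. $U\cap U'=\emptyset$.
2. For all but at most $5h$ indices $c$, the arrays $Y,Y'$ have the same $c$-th column and $z,z'$ have the same $c$-th block.

Writing $\Delta$ for the maximum degree of $Z$, direct counting gives
$$\log|\Xi|=O(Th^5),\qquad\log|Z|=O(T^2h^3),\qquad\log\Delta=O(Th^4).\tag{1}$$

A nonempty family of sets is *$\kappa$-spread* if every set $S$ lies in at most a $\kappa^{-|S|}$ fraction of its members.

**Theorem 3.1 ([FKNP], building on [ALWZ]).** *There is a constant $C_0$ such that the following holds for large $T$. If a family of sets of size at most $T$ is $\kappa$-spread, where $\kappa\ge C_0\log T$, then a uniformly random half of the ground set contains a member with probability greater than $1/2$.*

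**Lemma 3.2.** *Let $\Lambda$ be a set of $N/2$ labels. Let $f$ map the arrays with entries in $\Lambda$ to $H$, so that for each $c$ the $c$-th block of $f(Y)$ depends only on the $c$-th column of $Y$. Then an independent set of $Z$ contains at most an $\eta$ fraction of the vertices $(Y,U,f(Y))$.*

**Proof.** Suppose that a set contains a larger fraction. Then for at least an $\eta/2$ fraction of the arrays $Y$, the family $\mathcal S_Y$ of transversals occurring with $Y$ in the set has density at least $\eta/2$.

Put $\kappa=h^2/2$. For each such $Y$, choose a maximal set $B_Y$ that lies in at least a $\kappa^{-|B_Y|}$ fraction of the members of $\mathcal S_Y$. Counting the transversals containing $B_Y$ gives $2^{|B_Y|}\le2/\eta$, so $|B_Y|\le5h$. By maximality, the family
$$\mathcal F_Y=\{U\setminus B_Y: B_Y\subseteq U\in\mathcal S_Y\}$$
is $\kappa$-spread.

There are at most $2^{5h^2}$ possibilities for the set of columns meeting $B_Y$. So one set $J$ of columns arises from at least a $2^{-6h^2}$ fraction of all the arrays. We can fix the columns outside $J$ so that the same is true for this fraction of their completions. Take one such completion $Y$. The fraction of completions sharing an entry with $Y$ within the columns $J$ is at most $4(5h^3)^2/N<2^{-6h^2}$. Hence some completion $Y'$ giving rise to $J$ shares no such entry. (If $J$ is empty, take $Y'=Y$.)

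The families $\mathcal F_Y$ and $\mathcal F_{Y'}$ have the same ground set, namely the entries outside $J$. By Theorem 3.1, some half of it contains a member of $\mathcal F_Y$ while the other half contains a member of $\mathcal F_{Y'}$. Adding $B_Y$ and $B_{Y'}$ gives disjoint transversals $U\in\mathcal S_Y$ and $U'\in\mathcal S_{Y'}$. The vertices $(Y,U,f(Y))$ and $(Y',U',f(Y'))$ are adjacent. $\Box$

The second graph, $\Gamma$, depends on an integer $M$ with $|Z|\le M\le 2^{O(\ell)}$, to be chosen in Section 5. Replace each vertex of $Z$ by a *fiber* of $M$ vertices. Join each pair of vertices lying over an edge of $Z$, independently, with probability $4/(\eta^2M)$. Put $\theta=\eta^2/(40\Delta)$, so that $\log(1/\theta)=O(Th^4)$.

**Lemma 3.3.** *With probability $1-o(1)$, the graph $\Gamma$ has the following properties.*

*(a) Any two sets of at least $\eta M$ vertices, taken from the fibers over the two ends of an edge of $Z$, are joined by an edge.*

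*(b) Any set with at most $\theta M$ vertices in each fiber induces an $O(\ell)$-degenerate graph.*

**Proof.** Property (a) fails with probability at most $|Z|^24^M\exp(-4M)=o(1)$.

A set as in (b) with $s$ vertices spans at most $s/10$ edges in expectation. Put $\kappa=2\log(|Z|M)$. By Chernoff's inequality, it spans $\kappa s$ or more edges with probability at most $2^{-\kappa s}$. The sum of these probabilities over all such nonempty sets is at most $\sum_{s\ge1}(|Z|M)^{-s}=o(1)$. When none of these events occurs, all the sets in (b) induce $2\kappa$-degenerate graphs. $\Box$

## 4 Safe sets and their verification

Let $Q$ be the least power of 2 with $Q\ge n_0|H|/\eta^4$, and fix a surjective additive map $\psi:\mathbb F_Q\to H$. Let $p_x$ be the polynomial over $\mathbb F_Q$, of degree less than $n_0$, whose coefficients are the bits of $x$. Put $I=\mathbb F_Q^3$. For $i=(i_1,i_2,i_3)\in I$ define
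$$s_i(x)=\psi(i_2p_x(i_1)+i_3).$$

**Definition 4.1.** *A set $P\subseteq I\times Z$ is* thin *if, for every $\xi\in\Xi$, it contains at most an $\eta$ fraction of $I\times\{\xi\}\times H$. It* exposes *$x$ if, for some $\xi\in\Xi$ and $z\in H$, we have $(i,\xi,z+s_i(x))\in P$ for more than a $3\eta$ fraction of the $i\in I$. It is* safe *if it is thin and exposes no bad assignment.*

**Lemma 4.2.** *The assignments exposed by a thin set can be listed in polynomial time.*

**Proof.** We treat each pair $\xi,z$ separately. Put $S_i=\{s\in H:(i,\xi,z+s)\in P\}$. For fixed $i_1$, let $\rho(i_1)$ be the average of $|S_i|/|H|$ over $i_2,i_3$. Let $W(i_1)$ be the set of $w\in\mathbb F_Q$ with
$$\Pr_{i_2,i_3}(\psi(i_2w+i_3)\in S_i)>\rho(i_1)+\eta.$$

We bound the size of $W=W(i_1)$ as in the leftover hash lemma. The values $\psi(i_2w+i_3)$ are uniform and pairwise independent. So if $W$ is nonempty and $w$ is uniform in $W$, the collision probability of this value is at most $1/|H|+1/|W|$ on average over $i_2,i_3$. By Cauchy–Schwarz, its average total variation distance from uniform is at most $\sqrt{|H|/|W|}$. Hence $|W|\le|H|/\eta^2$.

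The average of $\rho(i_1)$ is at most $\eta$. So if $x$ is exposed by means of $\xi,z$, then $p_x(i_1)\in W(i_1)$ for more than $\eta Q$ values of $i_1$. Given $m$ points of $\mathbb F_Q^2$, the algorithm of Guruswami and Sudan [GS] finds all polynomials of degree less than $n_0$ passing through more than $\sqrt{n_0m}$ of them, in time polynomial in $m$ and $Q$. Here $m\le Q|H|/\eta^2$, so $\sqrt{n_0m}\le\eta Q$. We run the algorithm and check each candidate directly. $\Box$

Safety therefore has a short certificate: a satisfying $y$ for each exposed $x$. We now make this certificate locally checkable, using PCPs of proximity and expander walks.

**Theorem 4.3 ([BGHSV], [DR]).** *For every $\rho>0$ there are a constant $q$ and a polynomial-time algorithm that transforms a Boolean circuit into a list of tests. Each test reads $q$ bits among the inputs of the circuit and some auxiliary variables. Every accepted input has an extension passing all the tests. If no accepted input is within relative Hamming distance $\rho$ of a given input, then every extension of that input passes at most half of the tests.*

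The tests are indexed by the random strings of a verifier, so by padding we may take their number to be any sufficiently large power of 4.

**Theorem 4.4 ([AKS]; see [HLW, Section 3]).** *If $J$ is a power of 4, there is a multiset $\mathcal W(J,s)$ of $J\cdot2^{O(s)}$ sequences in $[J]^s$, constructible in time polynomial in its size, with the following properties. Each coordinate of a random member is uniform. If sets of density at most $1/2$ are prescribed for $u$ of the coordinates, then all these coordinates lie in their sets with probability at most $(3/4)^u$.*

The sequences are the walks in a constant-degree expander whose nontrivial normalized eigenvalues have absolute value at most $1/4$. Every positive power of its transition matrix has norm at most $3/4$ between two sets of density at most $1/2$, which gives the bound.

Fix an explicit binary linear code of constant rate and relative distance greater than $2\rho$, for some constant $\rho>0$ [J]. Let $q$ be given by Theorem 4.3. Put
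$$r=Th^5,\qquad b=\lfloor(\log h)/2\rfloor,\qquad R=\lceil10h/b\rceil .$$
Let $d$ be the least power of 2 with $2^d\ge Nr|Z|$. By (1), $d=O(T^2h^3)$.

We shall decode values of a polynomial of degree $d$ by interpolation along a line. To reach the exponent $1/2$, we must read only $o(h)$ bits for each point of the line. For this we use additive functionals of the values, an idea related to the repair schemes of [GW].

Let $F$ be the field with $8d$ elements, and let $\Omega$ consist of $4d$ of its nonzero elements. Assign vectors $e_\tau\in\mathbb F_2^b$ to the elements $\tau\in\Omega$, using each vector equally often. For nonzero $u\in\mathbb F_2^b$, the set $\Omega_u=\{\tau:\langle u,e_\tau\rangle=1\}$ has $2d$ elements. By interpolation there are coefficients $\lambda_{u,\tau}\in F$, equal to zero for $\tau\notin\Omega_u$, such that
$$\sum_{\tau\in\Omega_u}\lambda_{u,\tau}\,g(\tau)=g(0)\quad\text{for every polynomial $g$ of degree at most $d$.}\tag{2}$$
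Fix an additive map $\sigma:F\to\mathbb F_2$ with $\sigma(1)=1$. The *$\tau$-digest* of $v\in F$ is the vector $(\sigma(\lambda_{u,\tau}v))_{u\ne0}$.

An *answer* consists, for each $\tau\in\Omega$, of a vector $w_\tau=(w_\tau(u))_{u\neq0}$ of $2^b-1$ bits and of $Rq$ further bits. Let $\mathcal A$ be the set of answers. Then
$$\log|\mathcal A|=4d(2^b-1+Rq)=o(dh).$$
Put
$$t=Nr|\mathcal A|,\qquad m=\lceil2d|\mathcal A|^{1/d}\rceil=T^2\ell^{o(1)}.$$
Since $T^2=O(\ell^{1-\varepsilon})$, both $t$ and $|F|^m$ are $2^{o(\ell)}$. Also $\binom md\ge(m/d)^d\ge t|Z|$. So we can assign distinct 0–1 vectors $p(a,\phi)\in F^m$, each with exactly $d$ ones, to the pairs $(a,\phi)\in[t]\times Z$.

A *record* consists of thin sets $P_1,\dots,P_t$ together with a satisfying $y$ for each $x$ exposed by any of them. Thus the sets of a record are safe, and any $t$ safe sets occur in a record. By Lemma 4.2, records can be written as strings of one polynomial length and recognized in polynomial time.

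Given a record and $i\in I$, let $f_i:F^m\to F$ be the sum, over all $a,\phi$ with $(i,\phi)\in P_a$, of the multilinear monomial with exponent vector $p(a,\phi)$. Its degree is at most $d$. The value $f_i(p(a,\phi))$ is 1 if $(i,\phi)\in P_a$, and 0 otherwise.

For all $i\in I$, $\tau\in\Omega$, $p\in F^m$ and $w\in\mathbb F_2^{2^b-1}$, construct a circuit $C(i,\tau,p,w)$. It accepts exactly the encodings, under our binary code, of those records for which $f_i(p)$ has $\tau$-digest $w$. Apply Theorem 4.3 to obtain $n_1$ tests for each circuit, where $n_1=2^{O(\ell)}$ is a power of 4. Our *variables* are the common inputs of these circuits, the separate auxiliary variables of each circuit, and a variable $X(i,\tau,p)$ with values in $\mathbb F_2^{2^b-1}$ for each $i,\tau,p$.

A *seed* consists of a vector $\delta\in F^m$ and a member of $\mathcal W(n_1,4dR)$. The latter specifies $R$ test numbers for each $\tau$. Given $(a,i,\phi)\in[t]\times I\times Z$ and a seed, put $p_\tau=p(a,\phi)+\tau\delta$. An answer makes the following *claims* for each $\tau$:

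1. The variable $X(i,\tau,p_\tau)$ has the value $w_\tau$.
2. The $Rq$ variables read by the specified tests of $C(i,\tau,p_\tau,w_\tau)$ have the values given by the further bits.

The answer is *accepting* if all these tests pass on the claimed bits, and
$$\sum_{\tau\in\Omega_u}w_\tau(u)=1\quad\text{for every }u\ne0.\tag{3}$$
For any assignment $\pi$ to the variables, exactly one answer makes only true claims. We call it the *$\pi$-answer*.

**Lemma 4.5.**

*(a) For any safe sets $P_1,\dots,P_t$ there is an assignment $\pi$ such that, whenever $(i,\phi)\in P_a$, the $\pi$-answer is accepting for every seed.*

*(b) For any assignment $\pi$ there are safe sets $P_1,\dots,P_t$ such that, whenever $(i,\phi)\notin P_a$, the $\pi$-answer is accepting for at most an $\eta$ fraction of the seeds.*

*(c) An answer makes at most $\ell$ claims about single variables. For fixed $i$ and $j$, and a uniformly random seed and answer, the distribution of the variable in the $j$-th claim does not depend on $(a,\phi)$.*

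**Proof.** For (a), give the inputs the encoding of a record containing the sets. Give each $X(i,\tau,p)$ the $\tau$-digest of $f_i(p)$. For every circuit accepting this input, choose its auxiliary variables so that all its tests pass. Equation (3) follows from (2).

For (b), suppose first that the input part of $\pi$ is within distance $\rho$ of the encoding of a record. This record is unique, and we take its sets. If there is no such record, take all the sets empty.

Let $(i,\phi)\notin P_a$ and fix $\delta$. This determines the vectors $w_\tau$ of the $\pi$-answer, and we may assume that they satisfy (3). Call $\tau$ *false* if $C(i,\tau,p_\tau,w_\tau)$ accepts no string within distance $\rho$ of the input part of $\pi$.

We claim that at least $b$ elements are false. If there is no nearby record, all of them are. Otherwise $f_i(p(a,\phi))=0$, so by (2) and (3) every $\Omega_u$ contains an element $\tau$ for which $w_\tau$ is not the $\tau$-digest of $f_i(p_\tau)$. Such an element is false. Hence no nonzero $u$ is orthogonal to all the $e_\tau$ with $\tau$ false, and the claim follows. By Theorems 4.3 and 4.4, the tests all pass with probability at most $(3/4)^{bR}\le2^{-4h}\le\eta$.

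For (c), the number of claims is $4d(1+Rq)=O(T^2h^4)\le\ell$. The variable in a given claim depends on $(a,\phi)$ only through a single point $p_\tau$. This point is uniform in $F^m$, and independent of the test numbers and the answer. $\Box$

## 5 The hardness of approximating the choice number

Let $F'$ be the field with $2t$ elements, and call the elements of $(F')^3$ *points*. Put
$$\nu=(2t)^3,\qquad k=\nu\ell^2,\qquad K=\frac{T}{8h^6}\,k,\qquad t_0=\frac{Nh^6}{\ell^2}.$$
These numbers are powers of 2, and $1<t_0<t$.

We define a system of lines, following Wenger [W]. There are $N$ *short kinds*, indexed by the labels $\alpha\in[N]$. There are $t$ *long kinds*, indexed by $(\alpha,j,\beta)\in[N]\times[r]\times\mathcal A$. Give each kind its own element $\kappa\in F'$. The *lines* of that kind are the cosets of $B\cdot(1,\kappa,\kappa^2)$, where $B$ is an additive subgroup of $F'$, of order $t_0$ for a short kind and $t$ for a long kind. Each point is on exactly one line of each kind. There are $k/h^6$ short lines and $\nu$ long lines. Number the points of each long line by $[t]$.

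Any three of the vectors $(1,\kappa,\kappa^2)$ are linearly independent. It follows that two points lie on at most one line, and that any set of pairwise collinear points lies on a single line.

Identify $\mathcal A$ with a finite field. A *mask* is a member of $\mathcal W(|\mathcal A|^2,r)$, regarded as a sequence of $r$ pairs $(\gamma_j,\gamma_j')\in\mathcal A^2$. Let $M$ be the number of pairs consisting of a seed and a mask. Then $M\ge|F|^m\ge|Z|$ and
$$\log M=O(mh+\log n_1+dR+\log|\mathcal A|+r)=O(\ell).$$
Construct $\Gamma$ with this $M$, and index each of its fibers by these pairs.

The graph $G$ has a *part* $G_a$ for each point $a$. The part is the disjoint union of copies of $\Gamma$ indexed by $I$. So a vertex of $G$ is specified by a point $a$, an index $i$, a vertex $\phi=(Y,U,z)$ of $Z$, a seed and a mask. Its *leader* is the element of $U$ in the first column of $Y$. We define when it is *active* on a line through $a$.

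1. On the short line of kind $\alpha$, it is active if $\alpha\in U$.
2. On the long line of kind $(\alpha,j,\beta)$, it gives the answer $\gamma_j\beta+\gamma_j'$. The claims of this answer are determined by the number of $a$ on the line, by $i$ and $\phi$, and by the seed. The vertex is active if its leader is $\alpha$ and its answer is accepting.

Two vertices in different parts $G_a,G_{a'}$ are nonadjacent exactly when $a$ and $a'$ lie on a line on which both vertices are active and, if the line is long, the two vertices do not claim different values for any variable. This completes the definition of $G$.

Within one part, the vertices active on a given line are independent, because their transversals share a label.

**Lemma 5.1.** *If there is no bad assignment and $\Gamma$ satisfies Lemma 3.3(b), then $G$ is $k$-choosable.*

**Proof.** Take lists of size $k$. Independently, declare each color *spare* with probability $1/2$, and otherwise assign it to a random short line. Use it, wherever the lists allow, on the vertices active on that line. These form an independent set. Each vertex is active on $T$ short lines, so it remains uncolored with probability
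$$\left(1-\frac{Th^6}{2k}\right)^k\le\exp(-Th^6/2).$$

Let $P_a$ be the set of pairs $(i,\phi)$ whose fiber in $G_a$ has more than $\theta M$ uncolored vertices. By two applications of Markov's inequality and by (1), the probability that $P_a$ is not thin is at most
$$\frac{|\Xi|\exp(-Th^6/2)}{\theta\eta}\le\frac1{4N}.$$
We can therefore fix an outcome in which at most $\nu/N$ of the sets $P_a$ are not thin and every list has at least $k/4$ spare colors.

We cover the uncolored vertices by at most $3\nu$ sets, each inducing an $O(\ell)$-degenerate graph.

First, if $P_a$ is not thin, divide $G_a$ according to the leader into $N$ independent sets, and redefine $P_a$ to be empty. This uses at most $\nu$ sets. All the sets $P_a$ are now safe, since there is no bad assignment.

Second, for each long line, apply Lemma 4.5(a) to the sets $P_a$ of its points to obtain an assignment $\pi$. Take the active vertices whose answer is the $\pi$-answer. They form an independent set. This uses $\nu$ more sets.

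We claim that these sets cover all but $\theta M$ vertices of the fiber of any $(i,\phi)\in P_a$. Let $\alpha$ be the leader of this fiber, and fix a seed and $j\in[r]$. For $\beta\in\mathcal A$, let $A_\beta$ be the $\pi$-answer for the line of kind $(\alpha,j,\beta)$ through $a$. It is accepting, and it does not depend on the mask. For uniform $(\gamma,\gamma')\in\mathcal A^2$, the $|\mathcal A|$ events $\gamma\beta+\gamma'=A_\beta$ are pairwise independent, each with probability $1/|\mathcal A|$. By inclusion–exclusion their union has probability at least $1/2$. By Theorem 4.4, the fraction of masks that fail for every $j$ is at most $(3/4)^r\le\theta$. This proves the claim.

Third, the vertices of each part that are neither colored nor covered now number at most $\theta M$ in each fiber. By Lemma 3.3(b) they induce an $O(\ell)$-degenerate graph. This uses the last $\nu$ sets.

Make the covering sets disjoint, and assign each spare color to a random one of them. In expectation, at least $k/(12\nu)=\ell^2/12$ colors of each list are assigned to the set containing its vertex. Since $G$ has $2^{O(\ell)}$ vertices, Chernoff's inequality gives an outcome in which every uncolored vertex gets at least $\ell^2/24$ colors. Color each set greedily. $\Box$

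**Lemma 5.2.** *If there is a bad assignment $x$ and $\Gamma$ satisfies Lemma 3.3(a), then $G$ is not $K$-choosable.*

**Proof.** Take $2K$ colors and divide them equally among the types. A vertex with coordinates $i$ and $(Y,U,z)$ receives all the colors whose type does not occur in $z-s_i(x)$. At most half of the types occur there, so each list has at least $K$ colors. Suppose that these lists admit a proper coloring.

Call a color *local* if it is used in at most one part. For any other color, the points of the parts in which it is used are pairwise collinear. They therefore lie on a unique line, and all vertices of that color are active on it. We say that the color *belongs* to this line.

A label $\alpha$ is *heavy* at $a$ if more than $T$ colors belong to the short line of kind $\alpha$ through $a$. There are at most $2Kt_0/T=\nu N/4$ such pairs $(a,\alpha)$. So at least $\nu/2$ points $a$ have a set $\Lambda_a$ of $N/2$ labels that are not heavy. Call these points *good*. All sums over $a$ below are over good points.

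Let $a$ be good, and let $Y$ be an array with entries in $\Lambda_a$. At most $Th^2$ colors belong to the short lines through $a$ whose kinds lie in a given column of $Y$. Define $f_a(Y)\in H$ by writing the types of these colors in the corresponding block, ordered and padded by a fixed rule. Then $f_a$ is as in Lemma 3.2.

Define a probability distribution $\mu_a$ on $G_a$. Choose independently and uniformly an index $i$, a pair $\xi=(Y,U)$ with entries in $\Lambda_a$, a seed and a mask. Then put
$$z=f_a(Y)+s_i(x).$$
The list of the resulting vertex contains no color belonging to a short line on which the vertex is active. Its color is therefore local or belongs to a long line. We show that the set $A$ of vertices of any such color satisfies
$$\sum_a\mu_a(A)\le9r\eta.\tag{4}$$

Suppose first that $A$ lies in one part $G_a$, and fix $i$. By Lemma 3.3(a), the vertices of $Z$ whose fibers contain at least $\eta M$ vertices of $A$ form an independent set. Lemma 3.2, applied to $Y\mapsto f_a(Y)+s_i(x)$, now gives $\mu_a(A)\le2\eta$.

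Suppose next that the color belongs to a long line of kind $(\alpha,j,\beta)$. Call a variable *contested* if the vertices of $A$ claim at least two values for it. Claims made in different parts agree, so all vertices of $A$ making a claim about a contested variable lie in one part. We say that this part *owns* the variable. Let $\pi$ give every uncontested variable its claimed value, if it has one, and choose the other values arbitrarily. Every vertex of $A$ has leader $\alpha$ and satisfies one of the following:

(i) Its answer is the $\pi$-answer, and is accepting.

(ii) It makes a claim about a variable owned by its own part.

For (i), let $P_a$ be the safe sets given by Lemma 4.5(b), indexed by the points of the line. Under $\mu_a$, the leader is $\alpha$ with probability at most $2/N$. Since $x$ is bad, it is not exposed by $P_a$. So for each fixed $\xi$, the probability that $(i,\xi,z)\in P_a$ is at most $3\eta$. By Lemma 4.5(b), the $\pi$-answer is then accepting with probability at most $4\eta$. The answer of the vertex is determined by the mask, so it is uniform in $\mathcal A$ and independent of $i$, $\xi$ and the seed. Summing over the $t$ points of the line, the vertices in (i) contribute at most
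$$t\cdot\frac2N\cdot\frac{4\eta}{|\mathcal A|}=8r\eta.$$

For (ii), fix a position in the list of claims, and condition $\mu_a$ on the leader being $\alpha$, when this is possible. The index $i$, the seed and the answer remain uniform and independent. By Lemma 4.5(c), the variable in this position has the same distribution for every $a$. Each variable has at most one owner, so the conditional probabilities that it is owned by $G_a$ sum to at most 1. There are at most $\ell$ positions, so the vertices in (ii) contribute at most $2\ell/N\le r\eta$. This proves (4).

Summing (4) over the colors gives
$$\frac\nu2\le2K\cdot9r\eta=\frac{9T^2}{4h\ell^2}\,\nu,$$
which is false for large $n_0$. $\Box$

**Proof of Theorem 1.3.** The graph $G$ has $n=\nu|I||Z|M=2^{O(\ell)}$ vertices, and it can be constructed from $\Phi$ in randomized polynomial time. With probability $1-o(1)$ the graph $\Gamma$ has both properties of Lemma 3.3. In that case, Lemma 5.1 gives $ch(G)\le k$ if $(\forall x)(\exists y)\Phi$ is true, and Lemma 5.2 gives $ch(G)>K$ if it is false. Finally, for large $n_0$ we have $k\ge\ell^2\ge\log n$ and
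$$\frac Kk=\frac T{8h^6}\ge\frac{\ell^{(1-\varepsilon)/2}}{8h^6}\ge(\log n)^{1/2-\varepsilon}.\qquad\Box$$
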